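\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\st}{\mathsf t}
\newcommand{\bb}{\boldsymbol\beta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ta}{\mathsf{Ta}}
\numberwithin{equation}{section}

\begin{document}

\title[Tame degrees of Krull monoids]{Tame degrees of Krull monoids\\ over elementary $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, tame degrees, zero-sum sequences, binary matroids}
\subjclass[2020]{20M13, 13A05, 13F05, 11B30, 05B35}

\begin{abstract}
Let $H$ be a Krull monoid with class group $C_2^r$, $r\ge4$, and with a prime divisor in every class. We determine the local tame degree of every atom of $H$. In particular, we prove the conjecture that the global tame degree equals $2+r(r-1)/2$ when $r$ is odd. The main tool is a sharp bound for minimal lengths: a connected zero-sum sequence of length $\ell$ and rank $s$ over an elementary $2$-group is a product of at most $(\ell-s+1)/2$ atoms. For arbitrary finite class groups with Davenport constant at least four, two prime divisors in each nonzero class suffice to make the set of tame degrees an interval.
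\end{abstract}

\maketitle

\section{Introduction}

An atom $u$ of a Krull monoid $H$ may divide a product of atoms without being one of the factors. The local tame degree $\st(H,u)$ says how many factors have to be exchanged, in the worst case, in order to make $u$ appear. The global tame degree $\st(H)$ is the supremum of these numbers. It vanishes precisely when $H$ is factorial, and it bounds the catenary degree and, in the non-factorial case, the elasticity. Unlike sets of lengths, tame degrees are not preserved by transfer homomorphisms. Thus they may depend on the number of prime divisors in the classes and not only on the class group.

Suppose that the class group $G$ is finite with $|G|\ge3$ and that every class contains a prime divisor, as is the case in rings of algebraic integers. In terms of the Davenport constant $\sD(G)$ one has
\begin{equation}\label{classical}
\sD(G)\le \st(H)\le 1+\frac{\sD(G)(\sD(G)-1)}2
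\end{equation}
(\cite[Proposition 3.3]{GGS}). Precise values are scarce. For $G=C_2^r$, Gao, Geroldinger, and Schmid \cite[Theorem 5.1]{GGS} settled the ranks $r\le3$ and obtained $\st(H)=1+r^2/2$ for even $r$. For odd $r\ge5$ the lower bound $2+r(r-1)/2$ is known, and Geroldinger and Zhong \cite[Section 5.2]{GZ} record the standing conjecture that it is the true value.

We prove this conjecture, and we determine all local tame degrees as well. If $G=C_2^r$ with $r\ge4$ and $u$ is an atom with $k\ge2$ prime divisors, then
\[
\st(H,u)=\begin{cases}1+(k-1)r/2&\text{if $k$ is odd},\\ 3+k(r-2)/2&\text{if $k$ is even}\end{cases}
\]
(Theorem \ref{4.1}). The difficulty lies in the upper bound, which requires a short factorization of a zero-sum sequence whose support is arbitrary. In Section \ref{3} we obtain one by cutting the sequence at random into two zero-sum parts. Although the minimal length behaves badly under passage to a quotient group, the average of the \emph{maximal} length of a part can only increase, and this allows an induction. In Section \ref{4} we deduce the formula above. In Section \ref{5} we turn to arbitrary finite class groups and show that the set of tame degrees is an interval under a much weaker assumption than in \cite{GZ} (Theorem \ref{5.1}).

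Our precise values are confined to elementary $2$-groups. For other groups we do not settle the problem, raised in \cite{GZ}, whether $\st(H)$ is independent of the number of prime divisors in the classes once $\sD(G)\ge5$.

\section{Background on the arithmetic of Krull monoids}\label{2}

\subsection{Monoids and zero-sum sequences}
Our notation is that of \cite{GH,GZ}, and $[a,b]$ is a discrete interval. Monoids are commutative and cancellative and, without loss of generality, reduced. We write $\mathcal F(P)$ for the free abelian monoid with basis $P$, and $\mathsf v_p(a)$ and $|a|$ for the exponents and the length of $a\in\mathcal F(P)$. For an atomic monoid $H$, let $\mathcal A(H)$ be the set of atoms, $\mathsf Z(H)=\mathcal F(\mathcal A(H))$, and $\pi\colon\mathsf Z(H)\to H$ the canonical map. An element $a\in H$ has the set of factorizations $\mathsf Z(a)=\pi^{-1}(a)$ and the set of lengths $\sL(a)=\{|z|\mid z\in\mathsf Z(a)\}$. The distance of two factorizations is $\mathsf d(yx,yx')=\max\{|x|,|x'|\}$, where $x$ and $x'$ are coprime.

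Let $G$ be an additive finite abelian group. The elements $S\in\mathcal F(G)$ are called sequences. We denote by $\sigma(S)$ the sum of $S$ and by $\langle S\rangle$ the subgroup generated by its terms. The sequences with sum zero form the monoid $\mathcal B(G)$, its atoms are the minimal zero-sum sequences, and $\sD(G)$ is their maximal length. A sequence is zero-sum free if no nontrivial subsequence has sum zero; the trivial sequence is allowed. If $G=C_2^r$, then zero-sum free means linearly independent over $\F_2$, and $\sD(G)=r+1$.

\subsection{Krull monoids}
Let $H$ be a Krull monoid with finite class group $G$, and let $H\hookrightarrow F=\mathcal F(P)$ be a divisor theory. Then $H$ consists of those $a\in F$ whose class $[a]\in G$ is zero. Let $\bb\colon F\to\mathcal F(G)$ be the homomorphism with $\bb(p)=[p]$ for $p\in P$. For $a\in H$ we have $\sL(a)=\sL(\bb(a))$, and in particular $a$ is an atom if and only if $\bb(a)$ is. An atom $u$ is prime if and only if $|u|=1$. If $|G|\ge3$, then $\mathcal B(G)$ is itself a Krull monoid with class group $G$ and with exactly one prime divisor in each class. These facts can be found in \cite[Chapters 2 and 3]{GH}.

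\subsection{Tame degrees}
Let $a\in H$ and $u\in\mathcal A(H)$. If $u\nmid a$, put $\st(a,u)=0$. Otherwise $\st(a,u)$ is the least $N$ such that every $z\in\mathsf Z(a)$ is at distance at most $N$ from some $z'\in\mathsf Z(a)$ containing $u$. We set
\[
\st(H,u)=\sup_{a\in H}\st(a,u),\qquad \st(H)=\sup_{u\in\mathcal A(H)}\st(H,u),
\]
and we let $\Ta(H)$ be the set of all nonzero values $\st(a,u)$. Distinct factorizations of an element have distance at least two, so $\Ta(H)\subset[2,\st(H)]$. We abbreviate $\st(G)=\st(\mathcal B(G))$ and $\Ta(G)=\Ta(\mathcal B(G))$.

We call $z=v_1\cdot\ldots\cdot v_m\in\mathsf Z(H)$ a \emph{cover} of $u$ if $m\ge2$, $u\mid\pi(z)$, and $u$ divides no proper subproduct. Its \emph{value} is
\[
\tau(z,u)=\max\{m,\ 1+\min\sL(u^{-1}\pi(z))\}.
\]
The following lemma is standard (compare \cite[Section 3]{GGS}).

\begin{lemma}\label{2.1}
Let $u\in\mathcal A(H)$.
\begin{enumerate}
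\item Every cover $z$ of $u$ satisfies $\tau(z,u)\le\st(\pi(z),u)$.
\item If $\st(a,u)>0$, then $\st(a,u)\le\tau(z,u)$ for some cover $z$ of $u$ with $\pi(z)\mid a$. Hence $\st(H,u)$ is the supremum of the values of all covers of $u$.
\item If $v_1\cdot\ldots\cdot v_m$ is a cover of $u$, then there are $u_i,w_i\in F\setminus\{1\}$ with $u=u_1\cdot\ldots\cdot u_m$ and $v_i=u_iw_i$. All $\bb(w_i)$ are zero-sum free, $[u_1]\cdot\ldots\cdot[u_m]$ is a minimal zero-sum sequence, and $m\le|u|\le\sD(G)$.
\item Let $m\ge2$ and $u=u_1\cdot\ldots\cdot u_m$ with $u_i\in F\setminus\{1\}$. If $w_1,\ldots,w_m\in F$ are coprime to $u$ and all $v_i=u_iw_i$ are atoms of $H$, then $v_1\cdot\ldots\cdot v_m$ is a cover of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. No atom $v$ of $z$ equals $u$. If $z'\in\mathsf Z(\pi(z))$ contained both $u$ and $v$, then $u$ would divide $v^{-1}\pi(z)$. Thus every $z'$ containing $u$ is coprime to $z$, and $\mathsf d(z,z')\ge\tau(z,u)$.

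2. Choose $y\in\mathsf Z(a)$ at distance $\st(a,u)$ from the set of factorizations containing $u$, and let $z\mid y$ be minimal with $u\mid\pi(z)$. Since $y$ does not contain $u$, $z$ is a cover. Now replace $z$ by $u$ times a shortest factorization of $u^{-1}\pi(z)$.

3. Since $F$ is free, we can write $u=u_1\cdot\ldots\cdot u_m$ and $v_i=u_iw_i$. Minimality of the cover gives $u_i\ne1$, and $w_i=1$ would give $v_i=u$. The rest follows because $u$ and the $v_i$ are atoms.

4. If $u$ divided the product with $v_i$ omitted, then $u_i$ would divide $\prod_{j\ne i}w_j$ in $F$.
\end{proof}

\section{Minimal lengths over elementary $2$-groups}\label{3}

In this section $G$ is a finite elementary $2$-group, viewed as a vector space over $\F_2$. For $S\in\mathcal F(G)$ we set
\[
\mathsf r(S)=\dim\langle S\rangle\quad\text{and}\quad\mathsf n(S)=|S|-\mathsf r(S).
\]
A nontrivial sequence $S$ over $G\setminus\{0\}$ is \emph{connected} if it cannot be written as $S=S'S''$ with $S',S''$ nontrivial and $\langle S'\rangle\cap\langle S''\rangle=\{0\}$. The section has two main results.

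\begin{theorem}\label{3.1}
Every connected zero-sum sequence $W$ satisfies
\[
\min\sL(W)\le\frac{\mathsf n(W)+1}{2}.
\]
\end{theorem}

\begin{theorem}\label{3.2}
Let $G=C_2^r$, and let $S_1,\ldots,S_m$ be zero-sum free sequences over $G$ whose product $W$ has sum zero.
\begin{enumerate}
\item If $m$ is odd, then $\min\sL(W)\le(m-1)r/2$.
\item If $m$ is even, then $\min\sL(W)\le mr/2-s$, where $s$ is the dimension of the subgroup generated by all $\sigma(S_1)+\sigma(S_i)$.
\end{enumerate}
\end{theorem}

Equality holds in Theorem \ref{3.1} for all atoms of length at least two and for all even powers of a nonzero element. In the language of matroids, the theorem says that a connected Eulerian binary matroid of corank $n$ can be partitioned into at most $(n+1)/2$ circuits. The closest earlier result known to us is due to Seymour \cite{Se} (see also \cite{LO}): in a connected matroid of corank $n\ge1$, the maximal number of disjoint circuits plus the minimal number of circuits covering the ground set is at most $n+1$. For Eulerian matroids this gives a covering by at most $(n+1)/2$ circuits, but these may overlap and so do not give a factorization. Partitions of simple binary matroids into circuits were studied, with bounds of a different type, by Frederickson and Michel \cite{FM}.

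Two lemmas and a proposition precede the proofs.

\begin{lemma}\label{3.3}
If $g\ne0$ and $B$ is a zero-sum sequence over $G\setminus\{0\}$, then $\max\sL(g^2B)=1+\max\sL(B)$.
\end{lemma}

\begin{proof}
It suffices to find a longest factorization of $g^2B$ that contains $g^2$. A factorization not containing $g^2$ has two factors $gA$ and $gA'$, with $A$ and $A'$ nontrivial. Replacing them by $g^2$ and a factorization of $AA'$ does not decrease the length.
\end{proof}

The next lemma is the dual of a known property of minimally connected matroids (see \cite{Mu} and \cite[Section 4.3]{Ox}). We include a proof.

\begin{lemma}\label{3.4}
Let $S$ be squarefree and connected with $|S|\ge2$. Then $S$ has a term $g$ such that the image of $g^{-1}S$ in $G/\langle g\rangle$ is connected.
\end{lemma}

\begin{proof}
Since $S$ is squarefree, these images have no zero terms. Assume that none of them is connected. Then for every term $g$ there is a decomposition
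\begin{equation}\label{split}
S=gXY\quad\text{with $X,Y$ nontrivial and}\quad\langle gX\rangle\cap\langle gY\rangle=\langle g\rangle.
\end{equation}
Among all such triples $(g,X,Y)$ choose one with $|X|$ minimal.

We claim that $gY$ is connected. Otherwise $gY=Y_1Y_2$, where $g\mid Y_1$, $Y_2$ is nontrivial, and $\langle Y_1\rangle\cap\langle Y_2\rangle=\{0\}$. Suppose that $y_2=x+y_1$ with $x\in\langle X\rangle$ and $y_i\in\langle Y_i\rangle$. Then $x\in\langle g\rangle\subset\langle Y_1\rangle$ by \eqref{split}, so $y_2=0$. Thus $\langle XY_1\rangle\cap\langle Y_2\rangle=\{0\}$, contradicting the connectedness of $S$.

Let $h$ be a term of $X$. As $h\notin\langle g\rangle$, \eqref{split} gives $h\notin\langle gY\rangle$. Hence the projection to $G/\langle h\rangle$ is injective on $\langle gY\rangle$, and the image of $gY$ is connected. In a decomposition $S=hX'Y'$ of type \eqref{split}, the sequence $gY$ therefore divides one of $X'$ and $Y'$, say $Y'$. Then $X'\mid h^{-1}X$, contradicting the choice of $X$.
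\end{proof}

For $S=g_1\cdot\ldots\cdot g_\ell$ and $I\subset[1,\ell]$, let $S_I=\prod_{i\in I}g_i$. The set
\[
\mathcal Z(S)=\{I\subset[1,\ell]\mid\sigma(S_I)=0\}
\]
is a vector space of dimension $\mathsf n(S)$ under symmetric difference. We define
\[
\mathsf e(S)=\frac1{|\mathcal Z(S)|}\sum_{I\in\mathcal Z(S)}\max\sL(S_I).
\]
If $S$ is connected and $\ell\ge2$, then each term lies in the span of the others. So each index belongs to exactly half of the sets in $\mathcal Z(S)$, and
\begin{equation}\label{half}
\frac1{|\mathcal Z(S)|}\sum_{I\in\mathcal Z(S)}|I|=\frac{|S|}2.
\end{equation}

\begin{proposition}\label{3.5}
Every connected sequence $S$ satisfies $\mathsf e(S)\le(\mathsf n(S)+1)/4$.
\end{proposition}

\begin{proof}
We use induction on $\ell=|S|$, for all elementary $2$-groups at once. If $\ell=1$, then $\mathsf e(S)=0$. Let $\ell\ge2$. There are three cases.

\smallskip\noindent
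CASE 1: $S=g^\ell$.

Here $\max\sL(S_I)=|I|/2$ for $I\in\mathcal Z(S)$, so $\mathsf e(S)=\ell/4=(\mathsf n(S)+1)/4$ by \eqref{half}.

\smallskip\noindent
CASE 2: $|\supp(S)|\ge2$ and $S$ is not squarefree.

Let $T$ be the squarefree sequence with the same support as $S$. It is connected, $2\le|T|<|S|$, and $\mathsf n(S)=\mathsf n(T)+|S|-|T|$. For $I\in\mathcal Z(S)$, let $\phi(I)\in\mathcal Z(T)$ index those terms of $T$ which have odd multiplicity in $S_I$. By Lemma \ref{3.3},
\[
\max\sL(S_I)=\frac{|I|-|\phi(I)|}2+\max\sL(T_{\phi(I)}).
\]
The map $\phi\colon\mathcal Z(S)\to\mathcal Z(T)$ is linear and surjective, so its fibres have equal size. We average over $I$, use \eqref{half} for both $S$ and $T$, and apply the induction hypothesis to $T$. This gives
\[
\mathsf e(S)=\frac{|S|-|T|}4+\mathsf e(T)\le\frac{\mathsf n(S)+1}4.
\]

\smallskip\noindent
CASE 3: $S$ is squarefree.

By Lemma \ref{3.4} we may suppose that the image $\overline S$ of $g_1\cdot\ldots\cdot g_{\ell-1}$ in $G/\langle g_\ell\rangle$ is connected. For $J\in\mathcal Z(\overline S)$, exactly one of $J$ and $J\cup\{\ell\}$ belongs to $\mathcal Z(S)$. Hence $I\mapsto I\setminus\{\ell\}$ is a bijection $\mathcal Z(S)\to\mathcal Z(\overline S)$, and $\mathsf n(\overline S)=\mathsf n(S)$. Every atom in a factorization of $S_I$ has length at least two. After deleting $g_\ell$ and projecting, it is therefore still a nontrivial zero-sum sequence. Thus $\max\sL(S_I)\le\max\sL(\overline S_{I\setminus\{\ell\}})$, and
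\[
\mathsf e(S)\le\mathsf e(\overline S)\le\frac{\mathsf n(S)+1}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
Since $\sigma(W)=0$, complementation $I\mapsto I^c$ permutes $\mathcal Z(W)$. For each $I\in\mathcal Z(W)$ we have $W=W_IW_{I^c}$, and so
\[
\min\sL(W)\le\max\sL(W_I)+\max\sL(W_{I^c}).
\]
Averaging gives $\min\sL(W)\le2\mathsf e(W)$, and Proposition \ref{3.5} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.2}]
1. By repeated splitting we obtain $W=W_1\cdot\ldots\cdot W_c$, with $c\ge0$ and all $W_j$ connected, such that the sum of the subgroups $\langle W_j\rangle$ is direct. Then every $W_j$ has sum zero, and the ranks $r_j=\mathsf r(W_j)$ add up to at most $r$. Each $S_i$ has at most $r_j$ terms in $\langle W_j\rangle$, so $\mathsf n(W_j)\le(m-1)r_j$. Theorem \ref{3.1} yields
\[
2\min\sL(W_j)\le(m-1)r_j+1.
\]
Since $m-1$ is even, the summand $1$ can be dropped. Now sum over $j$.

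2. Put $g_i=\sigma(S_i)$ and $K=\langle g_1+g_i\mid i\in[1,m]\rangle$. Let $X\mid S_1$ be a shortest subsequence with $\sigma(X)\in g_1+K$. Its image in $G/K$ is zero-sum free, so $|X|\le r-s$.

Every element of $g_1+K$ is a sum of an odd number of the $g_i$. Hence $\sigma(X)=\sum_{i\in I}g_i$ for some $I\subset[1,m]$ of odd size. The complement $J$ of $I$ also has odd size and gives the same sum, so we may suppose that $1\in I$. Fix $j\in J$, and remove minimal zero-sum subsequences from $XS_j$ until a zero-sum free sequence $R$ is left. Each of them uses a term of $X$, so
\[
XS_j=U_1\cdot\ldots\cdot U_tR\quad\text{with atoms $U_1,\ldots,U_t$ and $t\le|X|$}.
\]
The sequences
\[
W'=(X^{-1}S_1)\prod_{i\in I\setminus\{1\}}S_i\quad\text{and}\quad W''=R\prod_{i\in J\setminus\{j\}}S_i
\]
have sum zero and are products of $|I|$ and $|J|$ zero-sum free sequences, respectively. Since $W=W'W''U_1\cdot\ldots\cdot U_t$, part 1 gives
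\[
\min\sL(W)\le\frac{(|I|-1)r}2+\frac{(|J|-1)r}2+r-s=\frac{mr}2-s.\qedhere
\]
\end{proof}

\section{The local and the global tame degree}\label{4}

\subsection{Main results}
For $r\ge4$ and $k\in[2,r+1]$ we set
\[
f_r(k)=\begin{cases}1+(k-1)r/2&\text{if $k$ is odd},\\ 3+k(r-2)/2&\text{if $k$ is even}.\end{cases}
\]

\begin{theorem}\label{4.1}
Let $H$ be a Krull monoid with class group $G\cong C_2^r$, where $r\ge4$, and let $u$ be an atom of $H$ which is not prime. Then $\st(H,u)\le f_r(|u|)$. Equality holds if every class contains a prime divisor.
\end{theorem}

\begin{corollary}\label{4.2}
Let $H$ be a Krull monoid with class group $G\cong C_2^r$, where $r\ge4$, and suppose that every class contains a prime divisor. Then
\[
\st(H)=\st(G)=\begin{cases}1+r^2/2&\text{if $r$ is even},\\ 2+r(r-1)/2&\text{if $r$ is odd}.\end{cases}
\]
\end{corollary}

The odd case is the conjecture mentioned in the Introduction, and the even case recovers \cite[Theorem 5.1]{GGS}. The restriction on $r$ is needed: by the same theorem, $\st(C_2^3)=4$, whereas $\st(H)=5$ if the class group is $C_2^3$ and a second prime divisor is present in some nonzero class. Our lower bounds come from sequences supported on a basis, as do those in \cite{GGS,GZ}.

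\subsection{Proof of the main results}
We first note that
\[
f_r(k+1)-f_r(k)=\begin{cases}r+1-k&\text{if $k$ is odd},\\ k-2&\text{if $k$ is even}.\end{cases}
\]
So $f_r$ is nondecreasing on $[2,r+1]$. Moreover $f_r(k)\ge k$, because $r\ge4$. The \emph{weight} of an element of $G$ with respect to a basis is the number of its nonzero coordinates.

\begin{lemma}\label{4.3}
Let $r\ge4$, and let $g_1\cdot\ldots\cdot g_k$ be a minimal zero-sum sequence over $C_2^r$ with $k\ge2$. There is a basis with respect to which every $g_i$ has weight at least two and the weights add up to $2(f_r(k)-1)$.
\end{lemma}

\begin{proof}
The terms $g_1,\ldots,g_{k-1}$ are independent and have sum $g_k$. Hence any two minimal zero-sum sequences of length $k$ differ by an automorphism, and it suffices to construct one example. Let $(e_1,\ldots,e_r)$ be a basis. We choose sets $Z_1,\ldots,Z_r\subset[1,k]$ with $|Z_j|\equiv k\pmod2$ and put
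\[
g_i=\sum_{j\colon i\notin Z_j}e_j\quad\text{for } i\in[1,k].
\]
A set $I\subset[1,k]$ gives the sum zero if and only if $|I\setminus Z_j|$ is even for all $j$. In particular $[1,k]$ does. The weights add up to $kr-\sum_j|Z_j|$.

If $k$ is odd, let $Z_j$ consist of the one index congruent to $j$ modulo $k$. Suppose that $I$ gives the sum zero. Passing to the complement if necessary, we may suppose that $|I|$ is even. Since $r\ge k-1$, the set $I$ then avoids $[1,k-1]$, and so it is empty. Thus the sequence is minimal. Every weight is at least $r-\lceil r/3\rceil\ge2$, and the total is $(k-1)r$.

If $k$ is even, let $Z_j=\{j,j+1\}$ for $j\in[1,k-2]$ and $Z_j=\emptyset$ for $j\in[k-1,r]$. Suppose that $I$ gives the sum zero. Since $Z_r=\emptyset$, $|I|$ is even. The sets $Z_1,\ldots,Z_{k-2}$ then show that $I$ either contains or avoids $[1,k-1]$. By parity, $I=[1,k]$ or $I=\emptyset$, so the sequence is minimal. Every weight is at least $r-2\ge2$, and the total is $kr-2(k-2)$.
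\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Put $k=|u|$. Let $z$ be a cover of $u$ of length $m$, and take $u_i,w_i$ as in Lemma \ref{2.1}.3. The sequences $S_i=\bb(w_i)$ are zero-sum free, their product is $W=\bb(u^{-1}\pi(z))$, and their sums $h_i=[u_i]$ form a minimal zero-sum sequence. If $m$ is odd, Theorem \ref{3.2}.1 gives $1+\min\sL(W)\le f_r(m)$. If $m$ is even, then the $m-2$ elements $h_1+h_i$ with $i\in[2,m-1]$ are independent, and Theorem \ref{3.2}.2 gives
\[
1+\min\sL(W)\le1+\frac{mr}2-(m-2)=f_r(m).
\]
In both cases $\tau(z,u)\le f_r(m)\le f_r(k)$. By Lemma \ref{2.1}.2, $\st(H,u)\le f_r(k)$.

Now suppose that every class contains a prime divisor. Write $u=p_1\cdot\ldots\cdot p_k$ with $p_i\in P$, and let $(e_1,\ldots,e_r)$ be the basis provided by Lemma \ref{4.3} for $\bb(u)$. Choose $q_j\in P$ in the class $e_j$, and let $w_i$ be the product of those $q_j$ for which $e_j$ occurs in $[p_i]$. Then $p_iw_i$ is an atom. No $[p_i]$ has weight one, so no $q_j$ divides $u$. By Lemma \ref{2.1}.4, $z=(p_1w_1)\cdot\ldots\cdot(p_kw_k)$ is a cover of $u$. The element $u^{-1}\pi(z)$ has length $2(f_r(k)-1)$ in $F$, and the only atoms that can divide it are $q_1^2,\ldots,q_r^2$. Hence $\st(H,u)\ge\tau(z,u)\ge f_r(k)$.
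\end{proof}

\begin{proof}[Proof of Corollary \ref{4.2}]
Prime elements have local tame degree zero, and there are atoms of length $r+1$. By Theorem \ref{4.1} and the monotonicity of $f_r$, we get $\st(H)=f_r(r+1)$, which is the stated value. The same applies to $\mathcal B(G)$.
\end{proof}

\section{The set of tame degrees}\label{5}

\subsection{Main result}
The class group is now an arbitrary finite abelian group.

\begin{theorem}\label{5.1}
Let $H$ be a Krull monoid with finite class group $G$, where $\sD(G)\ge4$, and suppose that every class contains a prime divisor.
\begin{enumerate}
\item If $G$ is an elementary $2$-group, then $\Ta(H)=[2,\st(H)]$.
\item If every nonzero class contains at least two prime divisors, then $\Ta(H)=[2,\st(H)]$, and $\st(H)$ depends only on $G$.
\item In any case, for every $n\in[2,\st(H)]$, one of $n$ and $n+1$ lies in $\Ta(H)$.
\end{enumerate}
\end{theorem}

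Together with Corollary \ref{4.2}, part 1 gives $\Ta(H)=\Ta(G)=[2,2+r(r-1)/2]$ for $G=C_2^r$ and odd $r\ge5$. This set was shown to contain the stated interval in \cite[Theorem 5.1]{GZ}. The two conclusions of part 2 were known with $\sD(G)+1$ prime divisors in the classes (\cite[Theorem 5.2]{GZ} and \cite[Proposition 3.5]{GGS}). We do not know whether the gaps allowed by part 3 ever occur.

From \cite[Theorem 5.2.1]{GZ} we take the fact that, under the hypotheses of Theorem \ref{5.1},
\begin{equation}\label{initial}
[2,\sD(G)]\subset\Ta(H).
\end{equation}
The device of merging two prime divisors into one is also taken from \cite{GZ}.

\subsection{Proof of the main result}

\begin{lemma}\label{5.2}
Suppose that every nonzero class contains at least two prime divisors. Let $m\ge2$, and let $U_1,\ldots,U_m,S_1,\ldots,S_m$ be nontrivial sequences over $G$ such that $U_1\cdot\ldots\cdot U_m$ and all $U_iS_i$ are atoms. Then some atom $u$ has a cover $z$ with
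\[
|\pi(z)|=\sum_{i=1}^m|U_iS_i|\quad\text{and}\quad\tau(z,u)=\max\{m,\,1+\min\sL(S_1\cdot\ldots\cdot S_m)\}.
\]
\end{lemma}

\begin{proof}
All terms of these sequences are nonzero. Fix two prime divisors in each nonzero class. Use the first to lift the terms of the $U_i$ to $F$ and the second to lift the terms of the $S_i$. Then apply Lemma \ref{2.1}.4.
\end{proof}

\begin{lemma}\label{5.3}
Let $z=v_1\cdot\ldots\cdot v_m$ be a cover of $u$, let $u_i,w_i$ be as in Lemma \ref{2.1}.3, and put $w=w_1\cdot\ldots\cdot w_m$. Let $p_1,p_2,p\in P$ with $p_1p_2\mid w_1$ in $F$ and $[p]=[p_1]+[p_2]$. Put
\[
w_1'=w_1p(p_1p_2)^{-1},\quad w'=w_1'w_2\cdot\ldots\cdot w_m,\quad z'=(u_1w_1')\cdot v_2\cdot\ldots\cdot v_m.
\]
\begin{enumerate}
\item $u_1w_1'$ is an atom, and $\min\sL(w')\ge\min\sL(w)-1$.
\item If $z'=xy$ in $\mathsf Z(H)$ and $u\mid\pi(x)$, then $|y|\le1$. If $p\nmid u$, then $z'$ is a cover of $u$.
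\end{enumerate}
\end{lemma}

\begin{proof}
1. Replacing $p$ by $p_1p_2$ would turn a proper decomposition of $u_1w_1'$ into one of $v_1$. The same replacement turns an atom into a product of at most two atoms, because each new factor uses one of the two new primes. Apply this to an atom divisible by $p$ in a shortest factorization of $w'$.

2. We have $\pi(z')=uw'$ and thus $\pi(y)\mid w'$. Since $z$ is a cover, no $v_j$ divides $w$. If $u_1w_1'$ divided $w'$, then $u_1$ would divide $w_2\cdot\ldots\cdot w_m$ in $F$, and $v_1$ would divide $w$. So $y$ consists of atoms $v_j$ with $j\ge2$.

Let $v_j\mid w'$. Since $w'\mid wp$ in $F$ and $v_j\nmid w$, we get $\mathsf v_p(v_j)>\mathsf v_p(w)\ge\mathsf v_p(w_j)$. This forces $p\mid u_j$. Two such factors of $y$ would give $\mathsf v_p(w')\ge2\mathsf v_p(w)+2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
By \eqref{classical}, $\st(H)$ is finite. Under the assumption of part 2, Lemmas \ref{2.1} and \ref{5.2} show that $\st(H)$ is the maximum of the values listed in Lemma \ref{5.2}. This maximum depends only on $G$.

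In view of \eqref{initial}, it remains to consider $n\in[\sD(G)+1,\st(H)]$. Choose $a\in H$ and $u\in\mathcal A(H)$ with $\st(a,u)\ge n$ and with $|a|$ minimal. By Lemma \ref{2.1}, $a=\pi(z)$ for a cover $z=v_1\cdot\ldots\cdot v_m$ of $u$ with $\tau(z,u)=\st(a,u)$. Moreover,
\begin{equation}\label{minimal}
\text{every cover $x$ of any atom with $|\pi(x)|<|a|$ has value less than $n$.}
\end{equation}
We use the notation of Lemma \ref{5.3}. Since $m\le\sD(G)<n$, we have $\st(a,u)=1+\min\sL(w)$.

If $\st(a,u)=n$, there is nothing more to prove. So suppose that $\min\sL(w)\ge n$. No prime divisor of $w$ lies in the zero class. Hence $|w|\ge2n>2m$, and we may suppose that $|w_1|\ge3$. For any admissible choice of $p_1,p_2,p$ in Lemma \ref{5.3}, we have $|\pi(z')|<|a|$ and $1+\min\sL(w')\ge n$.

1. Let $q_1q_2q_3\mid w_1$ in $F$ with $q_i\in P$. The classes $[q_i]$ are independent, so $[q_1q_2]$, $[q_1q_3]$, and $[q_2q_3]$ are distinct, nonzero, and have sum zero. Assume that all three occur in $\bb(u)$. Then $\bb(u)$ consists of exactly these terms, and $[u_1]$ is one of them, say $[u_1]=[q_1q_2]$. But then $u_1q_1q_2\in H$ is a proper divisor of the atom $v_1$, which is impossible. So we can choose $p_1,p_2$ among the $q_i$ in such a way that $p\nmid u$. By Lemma \ref{5.3}.2, $z'$ is a cover of $u$, contradicting \eqref{minimal}. Thus $n\in\Ta(H)$.

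2. Choose $p_1,p_2,p$ arbitrarily. Apply Lemma \ref{5.2} to the sequences $\bb(u_1),\ldots,\bb(u_m)$ and $\bb(w_1'),\bb(w_2),\ldots,\bb(w_m)$. The resulting cover contradicts \eqref{minimal}. Thus $n\in\Ta(H)$.

3. Assume that $\st(a,u)\ge n+2$, so that $\min\sL(w')\ge n$. Let $x\mid z'$ be minimal with $u\mid\pi(x)$. By Lemma \ref{5.3}.2, at most one atom of $z'$ is missing from $x$, and hence
\[
\min\sL(u^{-1}\pi(x))\ge\min\sL(w')-1\ge n-1>0.
\]
Therefore $x$ is a cover of $u$ with value at least $n$, contradicting \eqref{minimal}. Thus $\st(a,u)\in\{n,n+1\}$.
\end{proof}

\end{document}
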